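\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Planar Octilinear Drawings with One Bend Per Edge:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{octilinear drawing} uses only horizontal, vertical and
diagonal line segments. Bekos, Gronemann, Kaufmann and Krug proved that
every planar graph of maximum degree five has a planar octilinear
drawing with at most one bend per edge, that an $O(n^2)\times O(n)$
grid suffices for maximum degree four, and that one bend per edge is
not enough for maximum degree six. We give a short, self-contained
proof of these results, with the same running times. It rests on one
greedy rule that peels the graph row by row. It uses no canonical
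order, no SPQR-tree and no stretching of partial drawings. For degree
four, it does not decompose a connected graph at all.
\end{abstract}

%=================================================================
\section{Motivation}
%=================================================================

Schematic transit maps let their lines run in only four directions. The
corresponding model in graph drawing is the \emph{octilinear drawing}:
vertices are points of the integer grid, and edges are polygonal paths
whose segments are horizontal, vertical or diagonal ($45^\circ$). Such
a drawing is easiest to read when its edges have few bends.

Call a planar graph \emph{$k$-planar} if its maximum degree is at most
$k$. Bekos, Gronemann, Kaufmann and Krug~\cite{BGKK15} determined the
values of $k$ for which one bend per edge always suffices. A 4-planar
graph on $n$ vertices can be drawn in this way on an $O(n^2)\times O(n)$
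grid in $O(n)$ time, a 5-planar graph can be drawn in $O(n^2)$ time, and
infinitely many 6-planar graphs cannot be drawn at all. For each of the
two positive results, they first draw triconnected graphs along a
canonical order, then treat the node types of the SPQR-tree, and finally
pass to the BC-tree.

We show that most of this structure is unnecessary. We remove the
vertices from top to bottom by a rule that needs no triconnectivity
(Section~\ref{sec:prelim}), and read the coordinates off the removal
order. This settles all connected 4-planar graphs at once
(Section~\ref{sec:four}). For 5-planar graphs, two local corrections
suffice within a biconnected component, and the components are joined by
the pigeonhole principle (Section~\ref{sec:five}). This also gives an
explicit bound of $2^{O(n)}$ on the area. For completeness, we include
the negative result (Section~\ref{sec:six}). Beyond elementary facts on
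plane graphs, we use only that a planar embedding can be computed in
linear time~\cite{HT74}.

%=================================================================
\section{Related Work}
%=================================================================

Octilinear drawings are a special case of drawings with few slopes.
Keszegh et al.~\cite{KPP13} drew planar graphs of maximum degree
$\Delta$ with one bend per edge and $2\Delta$ slopes. Angelini et
al.~\cite{ABLM19} reduced this to $\Delta-1$ equally spaced slopes for
$\Delta\ge4$, which gives a second proof for 5-planar graphs. Their
theorem is more general than ours, but its proof again passes through
canonical orders, SPQR-trees and BC-trees, and it does not give the grid
bound for degree four. The approach by bitonic $st$-orderings
in~\cite{BDDLM} uses $\Delta$ slopes, one too many for degree five.
Recently, Bekos et al.~\cite{BKKP26} obtained polynomial area for
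triconnected 5-planar graphs by allowing a fifth slope.

Several of our ingredients have predecessors. Removing a chord-free
vertex from a contour goes back to de Fraysseix, Pach and
Pollack~\cite{FPP90}, and our rows resemble the chains of
Kant~\cite{Kant96}. Harel and Sardas~\cite{HS98} extended such orders to
biconnected graphs. The tree built in Section~\ref{sec:four} is in
essence an \emph{orderly spanning tree}, which Chiang, Lin and
Lu~\cite{CLL05} introduced for connected planar graphs and applied to
2-visibility drawings. Our list of columns is the one of Biedl and
Kant~\cite{BK98}. From~\cite{BGKK15} we take the basic edge shapes, the
spacing of columns by $\Theta(n)$ units, the placement of the special
outer vertices, and the obstruction for degree six. Rotating and scaling
at cutvertices appears in~\cite{KPP13,BGKK15}. Our contribution is the
peeling rule with Lemma~\ref{lem:round}, and the direct constructions
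that it permits.

%=================================================================
\section{Preliminaries}
\label{sec:prelim}
%=================================================================

Graphs are simple. We assume that they are connected and have at least
two vertices, since components can be drawn side by side. The eight
directions in which an edge can leave a vertex are its \emph{ports}. The
\emph{top ports} are NW, N and NE. In our drawings, bends lie on grid
points too, and the embedding may differ from the given one. An
arithmetic operation counts as one step. This matters only in
Section~\ref{sec:five}, where coordinates have $O(n)$ bits.

\paragraph{The contour.}
To peel a plane graph $G$, we maintain a left-to-right sequence
$c_1,\dots,c_m$ of vertices, the \emph{contour}. A vertex is
\emph{unseen} before it enters the contour and \emph{removed} after it
leaves. The first vertex $s=c_1$ is a \emph{wall}, which means that it
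is never removed. In Section~\ref{sec:five} the last vertex $t=c_m$ is a
second wall, adjacent to $s$.

Let $H$ be the subgraph induced by the vertices not yet removed,
together with an extra vertex $\omega$ joined to all contour vertices.
We keep two invariants: $H$ is embedded in the plane with
$c_1,\dots,c_m$ in this order around $\omega$, and no removed vertex has
an unseen neighbor. To \emph{remove} a contour vertex $v$, we delete its
edges to other contour vertices and contract the edge $\omega v$. This
preserves both invariants and replaces $v$ on the contour by its unseen
neighbors. These are the \emph{children} of $v$, and $v$ is their
\emph{parent}.

If $c_ac_b$ is an edge and $a<b$, then $c_a$ is a \emph{left neighbor}
of $c_b$, and $c_b$ is a \emph{right neighbor} of $c_a$. The edge is a
\emph{chord} if $b\ge a+2$. Chords do not cross: the triangle
$\omega c_ac_b$ separates the contour vertices between $c_a$ and $c_b$
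from the remaining ones.

\paragraph{The peeling rule.}
As long as the contour has a vertex that is not a wall, we perform the
following \emph{round}.
\begin{quote}
Let $c_1,\dots,c_i$ be the longest prefix of the contour that spans no
chord. Remove $c_i$. Go on to remove $c_{i-1},c_{i-2},\dots$, and stop
at the first vertex that is $s$ or has a right neighbor on the current
contour.
\end{quote}
The removed vertices $c_j,\dots,c_i$ form a \emph{row}. The vertex $c_i$
is not a wall, because $i\ge2$ and because $st$ is a chord whenever $t$
is present. Suppose that $G$ without its walls is connected and meets
the initial contour. Then the second invariant shows that all vertices
but the walls are eventually removed.

\begin{lemma}\label{lem:round}
\textup{(a)} At the start of a round, no vertex of its row is incident
to a chord, and no two of them share an unseen neighbor.

\textup{(b)} Once a non-wall vertex has a left (right) neighbor, it has
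one at the start of every later round, up to and including the round
that removes it.
\end{lemma}
\begin{proof}
If $i<m$, then by maximality there is a chord $c_ac_{i+1}$ with $a<i$.

(a) A chord at $c_i$ cannot lie in the prefix, so it would lead to the
right and cross $c_ac_{i+1}$. For $j\le l<i$, the vertex $c_l$ has no
right neighbor when it is removed. Hence it is not adjacent to a child
of $c_{l+1},\dots,c_i$, and all its neighbors on the old contour lie in
the prefix, which spans no chord.

(b) By (a), the only surviving contour vertices that can lose a neighbor
in a round are $c_{j-1}$, on its right, and $c_{i+1}$, on its left. The
former is $s$ or still has a right neighbor, since the round stopped
there. The latter keeps $c_a$, which by (a) is not in the row.
\end{proof}

\paragraph{Edge types.}
Consider an edge $uv$ at the start of the first round that removes one
of its ends, say $v$. By Lemma~\ref{lem:round}(a), there are two
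possibilities. If $u$ is unseen, it becomes a child of $v$, and $uv$ is
the \emph{parent edge} of $u$. Otherwise $u$ and $v$ are consecutive on
the contour. We then call $uv$ a \emph{level edge} of each end that is
removed in this round, and a \emph{hook} of $u$ if $u$ survives the
round. A level edge or hook of a vertex is \emph{left} or \emph{right}
according to the side on which its other end lies. Each vertex has at
most one level edge on each side, and Lemma~\ref{lem:round}(b) gives the
key property:
\begin{equation}\tag{$*$}\label{eq:key}
\parbox{.85\textwidth}{A non-wall vertex that ever has a left (right)
neighbor, in particular one with a left (right) hook, has a left (right)
level edge.}
\end{equation}

The \emph{top edges} of a non-wall vertex are its parent edge and its
hooks. We order them as follows: the left hooks from latest to earliest,
then the parent edge, then the right hooks from earliest to latest. If
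there are at most three, we give them distinct top ports, from left to
right in this order. Each top edge will end with a segment on the ray of
its port.

Each row will lie on a horizontal line, below the earlier rows. An edge
that is level at both ends is drawn as a horizontal segment. A hook of
$u$ leaves its other end horizontally, bends where it meets the ray of
its port at $u$, and follows this ray down to $u$.

\begin{lemma}\label{lem:hook}
At the height where a left (right) hook of a non-wall vertex $u$ bends,
its ray is the leftmost (rightmost) one occupied by a top edge of $u$.
\end{lemma}
\begin{proof}
The only other top edges of $u$ that reach this height are its parent
edge and its earlier hooks. In our order, all of them follow a left hook
and precede a right hook.
\end{proof}

%=================================================================
\section{Octilinear Drawings of 4-Planar Graphs}
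\label{sec:four}
%=================================================================

Let $G$ be a connected 4-planar graph. Let $s$ be a leaf of a spanning
tree, so that $G-s$ is connected, and let $r$ be a neighbor of $s$. We
peel $G-sr$, starting from the contour $(s,r)$ with $\omega$ placed on
the deleted edge. We regard $sr$ as the parent edge of $r$.

\paragraph{Ports.}
Let $v\ne s$. If $v$ has a hook, then it has a level edge
by~\eqref{eq:key}. So $v$ has at most three top edges, and their ports
are assigned as above. Since $v$ has a parent edge, it also has at most
three level edges and children in total. In their left-to-right order,
we give these distinct labels from \emph{west}, \emph{down},
\emph{east}, such that a left level edge is west and a right level edge
is east.

\paragraph{Columns.}
We build a left-to-right list of at most $n$ \emph{columns}, starting
with one for $s$ and one for $r$. When $v$ is removed, its down child
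inherits its column. Its west (east) child gets a new column immediately
to the left (right) of that of $v$. By induction, the vertices of every
contour lie in distinct columns, in the order of the contour. The
\emph{strip} of the $j$-th column of the final list is the region
$|x-4nj|<2n$.

\paragraph{Coordinates.}
We put $s$ at height $n$ and the $k$-th row at height $n-k\ge1$. The
topmost vertex of each column lies on the center line of its strip. A
down child $w$ of $v$ is placed so that $v$ lies on the ray of the
parent edge of $w$, and this edge is drawn straight. It is the only edge
that leaves $v$ downwards. The edge to a west or east child $w$ is drawn
like a hook: horizontally to its ray at $w$, and then down to $w$. The
edge $sr$ is drawn in the same way.

The wall $s$ has at most three hooks, at distinct heights. From the
highest to the lowest, we extend them to the left until they meet the
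SE, S and SW rays of $s$, and follow these rays up to $s$. See
Fig.~\ref{fig:sample} for an example.

\begin{theorem}\label{thm:four}
Every 4-planar graph on $n$ vertices has a planar octilinear drawing
with at most one bend per edge on a $4n^2\times n$ grid. It can be
computed in $O(n)$ time.
\end{theorem}
\begin{proof}
By induction along its column, a vertex $v$ is within distance $n-y(v)$
of the center line. Hence its top rays stay in its strip up to height
$n$. Likewise, the downward rays of $s$ stay in the first strip down to
height $1$. All vertices and bends are grid points, and no edge has more
than one bend. It remains to check planarity and the running time.

Every non-horizontal segment belongs to a hook of $s$ or to a top edge
of some vertex $v$. It lies in the strip of that vertex, on a ray of its
own, and only at heights at which that vertex is on the contour.
Vertices on a common contour have distinct strips. So no two edges meet
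strictly between two rows or above the first row, except at $s$.

At the height of a row, list the strips of the contour vertices at the
start of the round, together with those of the west and east children of
the row. No other strip contains a non-horizontal segment at this
height. In the strip of a row vertex, such segments meet this height
only in the vertex itself. A vertex with a left (right) level edge has
no west (east) child. Therefore each horizontal segment joins two
consecutive strips of the list, and no two join the same pair. Such a
segment starts at a row vertex and ends at one of the following points:
\begin{itemize}
\item another row vertex;
\item the bend of the parent edge of a west or east child, whose strip
contains nothing else at this height;
\item the bend of a hook, which it reaches before any other occupied ray
of that strip. This follows from Lemma~\ref{lem:hook} or, for $s$, from
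the fact that lower hooks use rays further left.
\end{itemize}
Thus the drawing is planar.

We store the contour and the columns as linked lists and mark the
current prefix. By inspecting at most four edges, we can test whether
the prefix extends by one vertex, or whether a vertex has a right
neighbor. After a round, $c_1,\dots,c_{j-1}$ still spans no chord, so
the search for the next prefix resumes there. Each vertex thus joins the
prefix once and is removed at most once. Ports and coordinates take
constant time per vertex.
\end{proof}

%=================================================================
\section{Octilinear Drawings of 5-Planar Graphs}
\label{sec:five}
%=================================================================

In a 5-planar graph, a vertex may get four children or four top edges.
We remove both difficulties for biconnected graphs, and then join the
biconnected components.

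\subsection{The Biconnected Case}

Let $G$ be a biconnected 5-planar graph with $n\ge3$, and let $s$ be any
vertex. Choose a neighbor $t$ of $s$ such that $G-\{s,t\}$ is connected.
If $G-s$ has no cutvertex, any neighbor will do. Otherwise, take a leaf
block of $G-s$. Since $G$ is biconnected, $s$ has a neighbor $t$ in this
block other than its cutvertex.

We place $\omega$ in a face incident to $st$. The initial contour is the
boundary of this face, read as a path from $s$ to $t$, and $s$ and $t$
are the walls.

\paragraph{At most three children.}
We allow unseen vertices to be \emph{inserted} into the contour between
rounds. They have no parent, but each will have a left and a right
neighbor from the outset, as the inner vertices of the initial contour
do. Insertions do not affect Lemma~\ref{lem:round} or
property~\eqref{eq:key}.

\begin{lemma}\label{lem:insert}
If a non-wall contour vertex $p$ has four unseen neighbors, then we can
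insert a nonempty set of unseen vertices, keeping the invariants, such
that each of them has a left and a right neighbor.
\end{lemma}
\begin{proof}
The vertex $p$ has a parent, since otherwise two of its neighbors would
not be unseen. So its neighbors in $H$ are $\omega$ and the four unseen
vertices.

No vertex $z\ne\omega$ is a cutvertex of $H$. Indeed, every unseen
vertex other than $z$ has a path to a wall in $G-z$, and this path meets
the contour before it meets a removed vertex. Hence a facial walk of $H$
repeats no vertex other than $\omega$.

Let $f$ be the face between $\omega p$ and the edge from $\omega$ to the
predecessor of $p$. Follow its boundary from $\omega$ through $p$ to the
next contour vertex $q$. This gives a path $p,u_1,\dots,u_k,q$ with
$k\ge1$ and all $u_l$ unseen. If $q$ is left of $p$, we join $\omega$ to
$u_1,\dots,u_k$ inside $f$. This inserts $u_k,\dots,u_1$ immediately to
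the left of $p$, as required.

Suppose that $q$ is right of $p$. Consider the cycle
$\omega,p,u_1,\dots,u_k,q$, and call the side that contains $f$ its
outside. The contour vertices left of $p$ are outside. As $f$ runs along
the cycle from $\omega$ through $p$ to $q$, no edge leaves
$p,u_1,\dots,u_k$ to the outside. So no path from $p$ through unseen
vertices ends at a contour vertex left of $p$. The walk along the face
on the other side of $\omega p$ therefore ends to the right of $p$, and
the mirror image of the previous step applies.
\end{proof}

Before each round, we apply Lemma~\ref{lem:insert} as often as possible.
Then every vertex gets at most three children.

\paragraph{At most three top edges.}
After the peeling, consider a non-wall vertex $w$ with more than three
top edges. By~\eqref{eq:key}, a vertex without a parent has two level
edges, so $w$ has a parent. Again by~\eqref{eq:key}, its remaining edges
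are three hooks and one level edge, all on the same side, say the right.

We subdivide the parent edge of $w$ by a \emph{dummy} vertex $w'$, which
replaces $w$ as a child. We regard $w$ as inserted immediately to the
right of $w'$ when that round ends. We keep $w'$ next to $w$ on the
contour and put it in the row of $w$, so that $w'w$ is level at both
ends. As $w$ had no left hook or left level edge, $w'$ does not come
between the ends of any hook or level edge.

Now every non-wall vertex has at most three top edges, and we assign
their ports as before. We shall draw the parent edge of $w'$ straight,
so that $w'$ is the only bend of the original edge.

\paragraph{Coordinates.}
Starting from $(s,t)$, the contour evolves in at most $2n$
\emph{steps}, each of which is a round or the insertion of one vertex.
Let $h_k=16^{-k}$. We give every contour vertex $v$ a \emph{foot}
$\xi(v)$ on the $x$-axis, starting with $\xi(s)=0$ and $\xi(t)=1$, and
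maintain the following invariant.
\begin{quote}
Before step $k$, the feet increase along the contour by at least $8h_k$
from each vertex to the next.
\end{quote}
An inserted vertex gets the midpoint of the two adjacent feet, which
keeps the invariant.

Suppose that step $k$ is a round, and write $h=h_k$. For a vertex $v$,
let $(\beta(v),1)$ be the direction of the port of its parent edge, and
let $\beta(v)=0$ if it has no parent. We place each row vertex $v$ at
\[
  \bigl(\xi(v)+\beta(v)h,\;h\bigr).
\]
Its children receive distinct numbers $\alpha\in\{-1,0,1\}$, increasing
from left to right. The edge to a child $w$ leaves $v$ in direction
$(\alpha,-1)$, and at height $h/8$ it continues in direction
$(-\beta(w),-1)$. We let $\xi(w)$ be the point where this second line
meets the $x$-axis. Later, $w$ is placed on this line at a height of at
most $h/16$, so the edge arrives through the correct port. A dummy has
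only one top edge, so we may choose $\beta=-\alpha$ for it, which makes
its parent edge straight.

The edges from $v$ to its children diverge until height $h/8$, where
they are at least $7h/8$ apart. Below this height, each moves sideways
by at most $h/8$. So they meet only in $v$, and the new feet are in
order and at least $5h/8>8h_{k+1}$ apart. These edges and feet all stay
within horizontal distance $2h$ of $\xi(v)$. Hence the invariant is
kept.

\paragraph{The walls.}
Each wall has between one and four hooks, at distinct heights. We place
$s$ on the line $x=-2$, at the height of its lowest hook. From the
lowest to the highest, its hooks run to the left until they meet the E,
NE, N and NW rays of $s$, and then follow them to $s$. We treat $t$
symmetrically on the line $x=3$. The edge $st$ follows the SE ray of $s$
and the SW ray of $t$, and bends where they meet.

\begin{theorem}\label{thm:bicon}
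Let $s$ be a vertex of a biconnected 5-planar graph on $n$ vertices. In
$O(n^2)$ time, one can compute a planar octilinear drawing with at most
one bend per edge, on a grid of side $2^{O(n)}$, in which the ports used
at $s$ are consecutive and the rays through its other ports meet the
drawing only in $s$.
\end{theorem}
\begin{proof}
First ignore $st$, and regard the hooks of the walls as horizontal
half-lines. Consider a round at height $h$ and the slab from this height
down to the next row. The strips $|x-\xi(v)|\le2h$ of the non-wall
contour vertices $v$ are disjoint and in contour order. Each such $v$
lies in the cone $|x-\xi(v)|\le y$, and so do its top rays. The parent
edges from earlier rounds have their bends above the slab.

Thus every non-horizontal segment in the slab lies in the strip of some
$v$. If $v$ is not in the row, these segments are on distinct top rays
of $v$. If $v$ is in the row, they belong to the edges to its children,
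which meet only in $v$. Each horizontal segment at height $h$ joins two
consecutive strips, or leaves the first or last strip towards a wall.
It ends at a row vertex or at the bend of a hook, where
Lemma~\ref{lem:hook} applies. So there is no crossing.

Apart from the half-lines, this drawing lies in
$(-1,2)\times(0,\frac1{16}]$. The hooks of $s$ do not cross each other,
because higher hooks use rays further counterclockwise, and the same
holds symmetrically at $t$. The edge $st$ leaves both walls below their
hooks and has $y<0$ for $-1\le x\le2$. Hence the whole drawing is
planar.

The ports used at $s$ are an initial part of SE, E, NE, N, NW. A ray
from $s$ through an unused port is above the drawing wherever it has
$x\ge-1$. For $x<-1$, the drawing consists of edges of $s$. Each of them
follows the ray of its own port and possibly continues to the right,
crossing only rays of used ports. This proves the claim on the rays.

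All coordinates are bounded in absolute value by a constant and are
multiples of $16^{-2n-1}$, so scaling gives the grid bound. There are
$O(n)$ rounds and applications of Lemma~\ref{lem:insert}, and each takes
$O(n)$ time.
\end{proof}

\subsection{The Simply Connected Case}

Order the blocks of a connected graph so that each block $B$ after the
first shares exactly one vertex $s$ with the union of the earlier ones.
We draw $B$ by Theorem~\ref{thm:bicon} with this choice of $s$, or as
one segment if $B$ is a bridge, and attach it to the drawing $\Gamma$ of
the earlier blocks.

\begin{theorem}\label{thm:five}
Every 5-planar graph on $n$ vertices has a planar octilinear drawing
with at most one bend per edge on a grid of side $2^{O(n)}$. It can be
computed in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Suppose that $s$ has $d$ edges in $\Gamma$, so that it has at most $5-d$
edges in $B$. Its $8-d$ free ports in $\Gamma$ form at most $d$ runs of
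consecutive ports. For $d=1,2,3,4$, some run therefore has at least
$7,3,2,1$ ports, respectively, and this is at least $5-d$. We turn the
drawing of $B$ so that its ports at $s$ fall into this run. To stay on
the grid, we use the map $(x,y)\mapsto(x-y,x+y)$ for each turn by
$45^\circ$.

Since $\Gamma$ is an octilinear grid drawing, it meets the disk of
radius $1/2$ around $s$ only in the radii through its ports at $s$. We
magnify $\Gamma$ by an integer factor $2^{O(|B|)}$, so that the drawing
of $B$ fits into the magnified disk, and identify the two copies of $s$.
The radii lie on rays that $B$ avoids, so no crossing arises.

The sizes of the blocks sum to $O(n)$, which gives the grid bound.
Drawing all blocks takes $O(n^2)$ time, and attaching one takes $O(n)$
time.
\end{proof}

%=================================================================
\section{A Note on Octilinear Drawings of 6-Planar Graphs}
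\label{sec:six}
%=================================================================

The obstruction is that of~\cite{BGKK15}: an outer triangle whose
degrees sum to at least $17$. We spell out the angle count and use a
family that needs no recursive gluing.

\begin{theorem}\label{thm:six}
Infinitely many 6-planar graphs have no planar octilinear drawing with
at most one bend per edge.
\end{theorem}
\begin{proof}
For $k\ge2$, divide each face of the icosahedron into $k^2$ triangles in
the regular way. In the resulting triangulation, the twelve original
vertices have degree five and are pairwise non-adjacent, and all other
vertices have degree six. In any planar drawing, the outer face is thus
bounded by a triangle whose degrees sum to at least $17$.

With at most one bend per edge, this triangle is drawn as a simple
hexagon, if we count a corner of $180^\circ$ on each straight edge. Its
interior angles sum to $720^\circ=16\cdot45^\circ$. But the angle at a
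vertex $v$ is at least $(\deg v-1)\cdot45^\circ$, and each of the other
three angles is at least $45^\circ$. The sum is therefore at least
$17\cdot45^\circ$, a contradiction.
\end{proof}

%=================================================================
\section{A Sample Octilinear Drawing}
%=================================================================

\begin{figure}[h!]
\centering
\begin{tikzpicture}[x=.5cm,y=.5cm,thick]
\draw (0,6)--(11,6)--(11,5);
\draw[very thick] (11,5)--(7,5)--(7,3);
\draw[very thick] (11,5)--(11,4)--(11,2);
\draw[very thick] (11,5)--(19,5)--(15,1);
\draw[gray] (11,4)--(8,4)--(7,3);
\draw[gray] (11,4)--(15,4)--(15,1);
\draw[gray] (7,3)--(10,3)--(11,2);
\draw[gray] (11,2)--(14,2)--(15,1);
\draw[gray] (7,3)--(3,3)--(0,6);
\draw[gray] (11,2)--(0,2)--(0,6);
\draw[gray] (15,1)--(-5,1)--(0,6);
\foreach \px/\py/\nm in {0/6/s,11/5/r,11/4/z,7/3/a,11/2/q,15/1/b}
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=3.6mm]
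  at (\px,\py) {\scriptsize$\nm$};
\end{tikzpicture}
\caption{The octahedron drawn as in Section~\ref{sec:four}, with the
strips narrowed. Parent edges are black and hooks are gray. The
successive contours are $(s,r)$, $(s,a,z,b)$, $(s,a,q,b)$, $(s,q,b)$,
$(s,b)$ and $(s)$. The columns are $\{s\}$, $\{a\}$, $\{r,z,q\}$ and
$\{b\}$.}
\label{fig:sample}
\end{figure}

%=================================================================
\section{Conclusions}
%=================================================================

One peeling rule yields both positive results of~\cite{BGKK15}. The
reason is property~\eqref{eq:key}: a vertex that receives an edge from
one side also uses its horizontal port on that side, which limits the
demand for its three top ports. We close with three questions, of which
the first two were already asked in~\cite{BGKK15}.
\begin{itemize}
\item Can the area for 4-planar graphs be reduced below cubic?
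\item Is polynomial area possible for 5-planar graphs? Our scale shrinks
geometrically so that a vertex can send several edges downwards.
\item Does the same rule give a short proof of the theorem of Angelini
et al.~\cite{ABLM19} for every maximum degree?
\end{itemize}

\end{document}
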